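\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\oD}{\overline D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Birkhoff spectra for one-dimensional maps without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C45; Secondary 37D25, 37E05}

\begin{abstract}
For every topologically mixing $C^\infty$ interval map, with an arbitrary
critical set, we show that Chung's variational formula computes the Birkhoff
spectrum truncated at the hyperbolic dimension. The same holds for $C^1$ maps
with non-flat critical points, and it fails in the class $C^r$ for every finite
$r$. The truncation cannot be removed even for polynomials: for a Fibonacci
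polynomial of large degree and any continuous function, the untruncated formula
fails at exactly one level. For $C^\infty$ maps with non-flat critical points it
does hold at all levels, once we discard the points whose $\omega$-limit set
carries no hyperbolic measure.
\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff spectrum of a dynamical system records the Hausdorff dimension of
the set of points with a prescribed time average. It is given by a conditional
variational principle for conformal repellers \cite{BS}, and there is a similar
description for Markov interval maps with indifferent fixed points \cite{JJOP}.
Chung \cite{C} proved such a principle for nonuniformly expanding interval maps
that may have critical points. In this paper we ask what remains of his theorem
when no hyperbolicity is assumed.

Let $f:I\to I$ be a $C^1$ map of a compact interval. We always assume that $f$
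is \emph{topologically mixing} in the sense of \cite{C}, that is, every
nondegenerate interval is mapped onto $I$ by some iterate. Let $\cM_f$ be the
set of invariant Borel probability measures. For $\nu\in\cM_f$ let $h_\nu$ be
the entropy and $\lambda_\nu=\int\log|f'|\,d\nu$ the Lyapunov exponent. Write
$\cH_f$ for the set of ergodic $\nu$ with $\lambda_\nu>0$, and put
\[
D(\nu)=h_\nu/\lambda_\nu\quad(\nu\in\cH_f),\qquad
D(f)=\sup_{\nu\in\cH_f}D(\nu).
\]
We call $D(f)$ the \emph{hyperbolic dimension} of $f$. A mixing map has positive
topological entropy, so Ruelle's inequality $h_\nu\le\max\{\lambda_\nu,0\}$ for
ergodic $\nu$ \cite{R} gives $0<D(f)\le1$.

Let $\delta_x^n=\frac1n\sum_{j<n}\delta_{f^j(x)}$. For $\varphi\in C(I)$,
$\alpha\in\R$ and $\mu\in\cM_f$ we consider the sets
\[
B_\varphi(\alpha)=\Big\{x:\int\varphi\,d\delta_x^n\to\alpha\Big\},\qquad
B(\mu)=\{x:\delta^n_x\to\mu\},
\]
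and the numbers
\begin{align*}
D_\varphi(\alpha)&=\lim_{\eps\to0+}\sup\Big\{D(\nu):\nu\in\cH_f,\
 \Big|\int\varphi\,d\nu-\alpha\Big|<\eps\Big\},\\
\oD(\mu)&=\inf_{\mathcal U}\sup\{D(\nu):\nu\in\cH_f\cap\mathcal U\}.
\end{align*}
Here $\mathcal U$ runs over the weak* neighborhoods of $\mu$, and
$\sup\emptyset=\dim_H\emptyset=0$. The main theorem of \cite{C} is the formula
\begin{equation}\label{chung}
\dim_H B_\varphi(\alpha)=D_\varphi(\alpha)
\end{equation}
for mixing $C^2$ maps with an expanding induced Markov map that satisfies four
conditions (H1)--(H4). These conditions force the return times to have an
exponential tail. Under the same hypotheses Chung shows that
$\dim_HB(\mu)=\oD(\mu)$, and that the points at which $\delta^n_x$ diverges form
a set of dimension one.

Chung and Takahasi \cite{CT} obtained \eqref{chung} for Benedicks--Carleson
quadratic maps. The strongest result known to us is due to Arima \cite{A}, who
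builds on the work of Chung, Rivera-Letelier and Takahasi \cite{CRT}. For mixing
maps with H\"older continuous derivative and only non-flat critical points, Arima
proves the inequality $\ge$ in \eqref{chung}, with equality when
$D_\varphi(\alpha)<D(f)$. Thus \eqref{chung} holds in that class if $D(f)=1$, as
is the case for all mixing quadratic maps. Two questions remain. Are the
assumptions on the critical points and on the derivative needed? And does
\eqref{chung} always hold at the levels where $D_\varphi(\alpha)=D(f)$? We answer
both.

We call a critical point $c$ \emph{non-flat} if, for some $\ell_c>1$, the ratio
$|f'(x)|/|x-c|^{\ell_c-1}$ is bounded away from $0$ and $\infty$ near $c$. We
consider two classes of maps:
\begin{enumerate}[(A)]
\item $f$ is $C^\infty$;
\item $f$ is $C^1$ and all its critical points are non-flat.
\end{enumerate}
In class (A) there may be flat critical points, and infinitely many of them.
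Write $|W|$ for the length of an interval $W$, and $\|g\|_W=\sup_W|g|$. The
following one-sided estimate takes the place of bounded distortion.

\begin{lem}\label{key}
Let $f$ be a mixing map of class (A) or (B). For every $\eps>0$ there are
$\eta>0$ and $C\ge1$ such that
\[
|W|\,\|(f^n)'\|_W\le Ce^{\eps n}
\]
for every $n\ge1$ and every interval $W$ with $|f^jW|\le\eta$ for $0\le j\le n$.
\end{lem}

It leads to an identity that needs no further hypothesis.

\begin{thm}[the truncated spectrum]\label{main}
Let $f$ be a mixing map of class (A) or (B). For all $\varphi\in C(I)$,
$\alpha\in\R$ and $\mu\in\cM_f$,
\begin{align*}
\min\{\dim_HB_\varphi(\alpha),\,D(f)\}&=D_\varphi(\alpha),\\
\min\{\dim_HB(\mu),\,D(f)\}&=\oD(\mu).
\end{align*}
In particular, \eqref{chung} holds for all $\varphi$ and $\alpha$ if and only if
$D(f)=1$.
\end{thm}

\noindent{\bf Remark.}
For the maps studied in \cite{A}, the first identity restates Arima's result.
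What is new is that the critical set is arbitrary in class (A), and that no
H\"older condition is needed in class (B). The proof uses neither Pesin theory
nor diffeomorphic pull-backs.

\medskip
The next theorem covers the top levels as well, whatever the value of $D(f)$.
Let $X_f$ be the set of points whose $\omega$-limit set carries a measure from
$\cH_f$. It contains every point with a dense orbit.

\begin{thm}[the formula at all levels]\label{all}
Let $f$ be a mixing $C^\infty$ map with only non-flat critical points, for
instance a mixing real analytic map. For all $\varphi\in C(I)$ and $\alpha\in\R$,
\[
\dim_H\big(B_\varphi(\alpha)\cap X_f\big)=D_\varphi(\alpha).
\]
Moreover, $\dim_HB(\mu)=\oD(\mu)$ for every $\mu\in\cM_f$ with $\lambda_\mu>0$.
If the points with a dense orbit have positive Lebesgue measure, then
\eqref{chung} holds for all $\varphi$ and $\alpha$.
\end{thm}

The restriction to $X_f$ cannot be dropped. Thus the second question has a
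negative answer, even for polynomials.

\begin{thm}[a polynomial counterexample]\label{poly}
For every sufficiently large even integer $\ell$ there is $a\in(1,2)$ such that
$f(x)=1-ax^\ell$ is a mixing map of $I=[1-a,1]$ and has an invariant measure
$\mu_*$ with
\[
\dim_H\big(I\setminus B(\mu_*)\big)=D(f)<1 .
\]
For every $\varphi\in C(I)$, formula \eqref{chung} fails at
$\alpha=\int\varphi\,d\mu_*$ and holds at every other $\alpha$. The points at
which $\delta_x^n$ diverges form a set of dimension less than one.
\end{thm}

\noindent{\bf Remark.}
These are the Fibonacci maps for which Bruin, Keller, Nowicki and van Strien
\cite{BKNS} found a wild attractor. We use their real bounds and their random
walk. A gap between hyperbolic and Hausdorff dimension is in line with earlier
work. Avila and Lyubich \cite{AL} established it for Feigenbaum Julia sets of
positive area, and pointed out that their methods apply to real Fibonacci
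renormalization. Bruin and Todd \cite{BT} found it for countably piecewise linear
Fibonacci maps. Exponential estimates for such random walks appear in \cite{MSm}.

\medskip
Finally, flat critical points show where Theorems \ref{main} and \ref{all} stop.

\begin{thm}[flat counterexamples]\label{flat}
For each $r\in\{2,3,\dots\}\cup\{\infty\}$ there is a mixing $C^r$ map $f$ of
$[-1,1]$ with exactly one critical point such that $f(-1)=-1$, $f'(-1)=3$, and
\[
\dim_HB(\delta_{-1})=1,\qquad 0<D(f)\le 1/2 .
\]
If $r$ is finite, then moreover $\oD(\delta_{-1})=0$.
\end{thm}

\noindent{\bf Remark.}
The case $r=\infty$ shows that non-flatness is needed in Theorem \ref{all}. For
finite $r$ both identities of Theorem \ref{main} fail, the first one with
$\varphi(x)=x$ and $\alpha=-1$. Our theorems do not cover the maps of \cite{C}
that lie outside the classes (A) and (B), and these examples show that some extra
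hypothesis is necessary there. A related smooth circle map, with a flat critical
point and a physical measure at a repelling fixed point, was constructed by
Gunawan \cite{G}.

\medskip
In Sections 2--6 we normalize $I=[0,1]$, and intervals are nondegenerate. We put
$L=\log\|f'\|_I>0$. By mixing and compactness, for each $\eta>0$ there is an
integer $k_\eta$ such that $f^{k_\eta}J=I$ for every interval $J$ with
$|J|\ge\eta/2$.

\section{Proof of Lemma \ref{key}}

Suppose first that $f$ is $C^\infty$. As in Yomdin's work \cite{Y}, we compare a
high iterate with its Taylor polynomials. For each $r\ge2$ there is $C_r\ge1$
such that every $C^r$ function $g$ on an interval $U$ satisfies the
Landau--Kolmogorov inequality
\begin{equation}\label{LK}
|U|\,\|g'\|_U\le C_r\big(|gU|+\|g^{(r)}\|_U|U|^r\big).
\end{equation}
Indeed, we may assume $U=[0,1]$ and $g(0)=0$. The Taylor polynomial $P$ of degree
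$r-1$ satisfies $\|g-P\|_U\le\|g^{(r)}\|_U$ and $\|g'-P'\|_U\le\|g^{(r)}\|_U$, and
$\|P'\|_U$ is at most a constant depending on $r$ times $\|P\|_U$.

Choose $r$ with $L/r\le\eps/2$, and then $N$ with $2C_r\le e^{\eps N/2}$. Put
$g=f^N$ and $M=e^{NL}$, and choose $\eta$ with $\|g^{(r)}\|_I\,\eta^{r-1}\le1$.
Let $|U|\le\eta$, and put $a=|gU|/|U|\in(0,M]$ and $s=(a/M)^{1/r}$. Applying
\eqref{LK} to the subintervals of $U$ of length $s|U|$, we get
\[
\|g'\|_U\le C_r\big(a/s+s^{r-1}\big)\le2C_rM^{1/r}a^{1-1/r}
\le e^{\eps N}\Big(\frac{|gU|}{|U|}\Big)^{1-1/r}.
\]
Multiply these inequalities for $U=W,gW,\dots,g^{q-1}W$, where
$q=\lfloor n/N\rfloor$. The product telescopes, and
\[
\|(f^n)'\|_W\le Me^{\eps n}\big(|g^qW|/|W|\big)^{1-1/r}\le Me^{\eps n}/|W| .
\]

Now let $f$ be of class (B). It has a finite number $b$ of critical points. We
claim that there are $A,\kappa\ge1$ such that
\begin{equation}\label{nonflat}
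|fU|\ge A^{-1}\big(|U|/|J|\big)^{\kappa}\,|J|\,\|f'\|_J
\qquad\text{for all intervals } U\subset J\subset I .
\end{equation}
On $I$, the function $|f'(x)|$ is comparable to $\prod_c|x-c|^{\ell_c-1}$. The
interval $U$ contains an interval $U'$ of length $|U|/(3b+3)$ at distance at
least $|U'|$ from every critical point $c$. For $x\in U'$ and $y\in J$ we have
$|y-c|\le(3b+4)|x-c|\,|J|/|U|$. Integrating $|f'|$ over $U'$ gives
\eqref{nonflat} with $\kappa=1+\sum_c(\ell_c-1)$.

Choose $N$ with $A^b\le e^{\eps N/2}$. A periodic critical point would be
attracting, which mixing excludes. Hence there is $\delta>0$ such that two visits
of an orbit to the $2\delta$-neighborhood of the same critical point are more
than $N$ steps apart. Choose $\eta\le\delta$ such that $\log|f'|$ varies by at
most $\eps/2$ on every interval of length at most $\eta$ whose distance from the
critical set is at least $\delta$. For $U=f^jW$, $0\le j<n$, the ratio
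$|U|\,\|f'\|_U/|fU|$ is then at most $e^{\eps/2}$, except for at most $b(n/N+1)$
values of $j$. For those values it is at most $A$, by \eqref{nonflat}. Taking the
product gives $|W|\,\|(f^n)'\|_W\le A^be^{\eps n}$. \qed

\section{Proofs of Theorems}

We derive the theorems from five propositions, which are proved in the remaining
sections. The weak* topology is given by the metric
\[
d(\mu,\nu)=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\nu:
\psi\text{ is $1$-Lipschitz}\Big\}\le1,
\]
whose balls are convex. The first two propositions are the upper and the lower
estimate.

\begin{prop}\label{upper}
Let $f$ be a mixing map of class (A) or (B), let $\mu\in\cM_f$, and let
$\oD(\mu)<t<D(f)$. Then there is $\gamma>0$ such that
\[
\dim_H\{x:d(\delta^n_x,\mu)\le\gamma\text{ for infinitely many }n\}\le t .
\]
\end{prop}

\begin{prop}\label{lower}
Let $f$ be a mixing $C^1$ map and $\mu\in\cM_f$. The points of $B(\mu)$ with a
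dense orbit form a set of Hausdorff dimension at least $\oD(\mu)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For a compact set $\mathcal C\subset\cM_f$, let $B(\mathcal C)$ be the set of $x$
such that all accumulation points of $\delta_x^n$ lie in $\mathcal C$. Put
$s=\sup_{\mu\in\mathcal C}\oD(\mu)\le D(f)$. Proposition \ref{lower} gives
$\dim_HB(\mathcal C)\ge s$. If $s<t<D(f)$, we cover $\mathcal C$ by finitely many
open balls provided by Proposition \ref{upper}, and obtain
$\dim_HB(\mathcal C)\le t$. Therefore
\[
\min\{\dim_HB(\mathcal C),D(f)\}=s .
\]
The choice $\mathcal C=\{\mu\}$ gives the second identity. For
$\mathcal C=\{\mu\in\cM_f:\int\varphi\,d\mu=\alpha\}$ we have
$B(\mathcal C)=B_\varphi(\alpha)$, and by the compactness of $\cM_f$,
\begin{equation}\label{contract}
D_\varphi(\alpha)=\sup_{\mu\in\mathcal C}\oD(\mu).
\end{equation}
This gives the first identity. If $D(f)=1$, that identity is \eqref{chung}.
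Conversely, \eqref{chung} for $\varphi=0$ and $\alpha=0$ says that $D(f)=1$.
\end{proof}

Call a compact interval $W$ \emph{$C$-good} if there is $m\ge1$ with $f^mW=I$ and
$|W|\,\|(f^m)'\|_W\le C$. Let $E_f$ be the set of points which, for some $C$, lie
in arbitrarily short $C$-good intervals.

\begin{prop}\label{conical}
For every mixing $C^1$ map, $\dim_HE_f\le D(f)$. If $f$ is $C^\infty$ with only
non-flat critical points, then $X_f\subset E_f$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{all}]
By Proposition \ref{conical} and Theorem \ref{main},
\[
\dim_H(B_\varphi(\alpha)\cap X_f)\le\min\{\dim_HB_\varphi(\alpha),D(f)\}
=D_\varphi(\alpha).
\]
The reverse inequality follows from Proposition \ref{lower} and \eqref{contract}.

If $\lambda_\mu>0$, then the support of $\mu$ carries an ergodic component of
$\mu$ with positive exponent. This support is contained in $\omega(x)$ for each
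$x\in B(\mu)$, so $B(\mu)\subset X_f$. Hence $\dim_HB(\mu)\le D(f)$, and Theorem
\ref{main} gives $\dim_HB(\mu)=\oD(\mu)$. Finally, if $X_f$ has positive Lebesgue
measure, then $D(f)=1$ by Proposition \ref{conical}.
\end{proof}

For each even $\ell$ there is $a\in(1,2)$ for which $f(x)=1-ax^\ell$ has
Fibonacci combinatorics. This map is non-renormalizable, has negative Schwarzian
derivative and has no periodic attractor, so it is mixing on $I=[1-a,1]$. The
closure of its critical orbit is a minimal Cantor set. This set carries a unique
invariant measure $\mu_*$, and $h_{\mu_*}=0$. For these facts see
\cite{LM,BKNS,MS}.

\begin{prop}\label{fib}
For the Fibonacci polynomial of sufficiently large even degree,
$\dim_H(I\setminus B(\mu_*))$ is less than $1$ and is at most $D(f)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{poly}]
If $\nu\in\cH_f$ and $D(\nu)>0$, then $\nu\ne\mu_*$. By Proposition \ref{lower},
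\begin{equation}\label{compl}
D(\nu)\le\oD(\nu)\le\dim_HB(\nu)\le\dim_H(I\setminus B(\mu_*)).
\end{equation}
With Proposition \ref{fib} this gives $\dim_H(I\setminus B(\mu_*))=D(f)<1$. At
$\alpha=\int\varphi\,d\mu_*$ the left side of \eqref{chung} is $1$, while the
right side is at most $D(f)$. At any other $\alpha$ the set $B_\varphi(\alpha)$ is
disjoint from $B(\mu_*)$. Its dimension is then at most $D(f)$, and Theorem
\ref{main} gives \eqref{chung}. The points at which $\delta^n_x$ diverges also lie
outside $B(\mu_*)$.
\end{proof}

\begin{prop}\label{example}
For each $r\in\{2,3,\dots\}\cup\{\infty\}$ there is a mixing $C^r$ map $f$ of
$I=[-1,1]$, whose only critical point is $0$, such that $f(-1)=-1$, $f'(-1)=3$
and $\dim_H(I\setminus B(\delta_{-1}))\le1/2$. If $r$ is finite, then
$\lambda_\nu\ge(\log3)/(8r)$ for every ergodic $\nu$ with $h_\nu>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{flat}]
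Take the map of Proposition \ref{example}. Then $B(\delta_{-1})$ has full
Lebesgue measure, and \eqref{compl} with $\delta_{-1}$ in place of $\mu_*$ gives
$D(f)\le1/2$. By mixing, the partition $\{[-1,0],(0,1]\}$ is a generator. Its
entropy with respect to $\nu$ tends to $0$ as $\nu\to\delta_{-1}$, and hence so
does $h_\nu$. For finite $r$, the lower bound on $\lambda_\nu$ now gives
$\oD(\delta_{-1})=0$.
\end{proof}

\section{Proof of Proposition \ref{upper}}

By a \emph{horseshoe of time $m$} we mean a nonempty finite family $\cK$ of
pairwise disjoint compact intervals with $f^mK=I$ for all $K\in\cK$. The branches
need not be monotone or expanding. Put
\[
M(\cK)=\max_{K\in\cK}\|(f^m)'\|_K\ge1 .
\]
Every $K\in\cK$ has length at least $1/M(\cK)$. We say that $\cK$ is
\emph{$\gamma$-close to $\mu$} if $d(\delta^m_x,\mu)\le\gamma$ for all
$x\in K\in\cK$.

Let $\cK$ and $\cK'$ have times $m$ and $m'$. For each pair $(K,K')$ choose a
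compact subinterval of $K$ that $f^m$ maps onto $K'$. These intervals form a
horseshoe $\cK*\cK'$ of time $m+m'$, and
\[
\#(\cK*\cK')=\#\cK\,\#\cK',\qquad M(\cK*\cK')\le M(\cK)M(\cK').
\]
If $\cK$ is $\gamma$-close to $\mu$, then $\cK*\cK'$ is $(\gamma+m'/m)$-close to
$\mu$. The following lemma passes between horseshoes and measures.

\begin{lem}\label{horse}
Let $f$ be a mixing $C^1$ map.
\begin{enumerate}[(a)]
\item If a horseshoe $\cK$ with $\#\cK\ge2$ is $\gamma$-close to $\mu$, then
there is $\nu\in\cH_f$ with $d(\nu,\mu)\le\gamma$ and $\#\cK\le M(\cK)^{D(\nu)}$.
\item Let $\nu\in\cH_f$ and $0<t<D(\nu)$. There is $\beta>0$ with the following
property. For each $\gamma>0$ and all large $m$, some horseshoe $\cK$ of time $m$
is $\gamma$-close to $\nu$ and satisfies $\#\cK\ge e^{\beta m}M(\cK)^t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $m$ be the time of $\cK$. On the compact set
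$\bigcap_{j\ge0}f^{-jm}(\bigcup_{K\in\cK}K)$, the map $f^m$ has the full shift on
$\#\cK$ symbols as a topological factor. The uniform Bernoulli measure lifts to
an ergodic $f^m$-invariant measure $\hat\nu$. Then
$\nu=\int\delta_x^m\,d\hat\nu(x)$ is invariant and ergodic for $f$, and
$d(\nu,\mu)\le\gamma$. Moreover,
\[
mh_\nu\ge\log\#\cK>0,\qquad
m\lambda_\nu=\int\log|(f^m)'|\,d\hat\nu\le\log M(\cK).
\]
Ruelle's inequality gives $\nu\in\cH_f$, and the claim follows.

(b) Put $\beta=(h_\nu-t\lambda_\nu)/6$. Take a continuous function
$\psi\ge\log|f'|$ with $\int\psi\,d\nu<\lambda_\nu+\beta$, and let
\[
G_n=\Big\{x:\int\psi\,d\delta_x^n<\lambda_\nu+\beta,\
d(\delta^n_x,\nu)<\gamma/3\Big\}.
\]
By the ergodic theorem, $\nu(G_n)\to1$. Katok's entropy formula
\cite[Theorem 1.1]{K} then shows that, for small $\eta$ and all large $n$, the set
$G_n$ contains at least $e^{n(h_\nu-\beta)}$ points, any two of which satisfy
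$|f^j(x)-f^j(y)|>2\eta$ for some $j<n$. We also take $\eta<\gamma/3$ so small
that $\psi$ varies by at most $\beta$ on intervals of length $\eta$.

For each of these points choose a compact interval $K$ containing it with
$\max_{0\le j\le n}|f^jK|=\eta$. The intervals are disjoint, and they form a
horseshoe $\cK$ of time $m=n+k_\eta$. For large $n$ it is $\gamma$-close to
$\nu$. Also $\log M(\cK)\le n(\lambda_\nu+2\beta)+k_\eta L$. Since $t<1$, we get
$\#\cK\,M(\cK)^{-t}\ge e^{3\beta n-k_\eta L}\ge e^{\beta m}$ for large $n$.
\end{proof}

We turn to the proposition. Choose $\gamma\in(0,1)$ such that $D(\nu)\le t$ for
all $\nu\in\cH_f$ with $d(\nu,\mu)\le4\gamma$. By Lemma \ref{horse}(a), every
horseshoe that is $4\gamma$-close to $\mu$ satisfies $\#\cK\le M(\cK)^t$.

We first improve this by an exponential factor. The corresponding gap for
invariant measures is also a step in Arima's proof \cite{A}. Since $t<D(f)$,
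Lemma \ref{horse}(b) gives $\beta>0$ and, for every large $p$, a horseshoe
$\mathcal L_p$ of time $p$ with $\#\mathcal L_p\ge e^{\beta p}M(\mathcal L_p)^t$.
Let $\cK$ be $3\gamma$-close to $\mu$ and of large time $m$, and let
$p=\lfloor\gamma m\rfloor$. Then $\cK*\mathcal L_p$ is $4\gamma$-close to $\mu$,
so $\#\cK\,\#\mathcal L_p\le M(\cK)^tM(\mathcal L_p)^t$. With
$\eps=\beta\gamma/3$ we obtain
\begin{equation}\label{gap}
\#\cK\le e^{-\beta p}M(\cK)^t\le e^{-2\eps m}M(\cK)^t .
\end{equation}

Take $\eta\le\gamma$ and $C$ from Lemma \ref{key} for this $\eps$, and put
$k=k_\eta$. For each $n$, divide $I$ into finitely many compact intervals $W$
with disjoint interiors such that
\[
\eta/2\le\max_{0\le j\le n}|f^jW|\le\eta .
\]
To do so, cut off from left to right intervals for which the maximum equals
$\eta/2$, and join the remainder to the last one. Each $W$ satisfies
$f^{n+k}W=I$, and so $|W|\ge e^{-(n+k)L}$.

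For an integer $0\le i\le(n+k)L$, let $\cW_{n,i}$ consist of those $W$ that meet
$\{x:d(\delta^n_x,\mu)\le\gamma\}$ and satisfy $e^{-i-1}<|W|\le e^{-i}$. If this
family is nonempty, its first, third, fifth, \dots\ members from the left form a
horseshoe $\cK$ of time $n+k$. This horseshoe is $(\gamma+\eta+k/n)$-close to
$\mu$, hence $3\gamma$-close when $n$ is large. Lemma \ref{key} gives
$M(\cK)\le Ce^{kL+\eps n+i+1}$. By \eqref{gap},
\[
\sum_{W\in\cW_{n,i}}|W|^t\le2\,\#\cK\,e^{-it}\le2Ce^{kL+1}e^{-\eps n}
\]
for all large $n$ and all $i$. Therefore
$\sum_n\sum_i\sum_{W\in\cW_{n,i}}|W|^t<\infty$. Each point of the set in the
proposition lies in a member of $\bigcup_i\cW_{n,i}$ for infinitely many $n$. So
that set has zero $t$-dimensional Hausdorff measure. \qed

\section{Proof of Proposition \ref{lower}}

We adapt the Moran construction of \cite{C} to our horseshoes. Let
$0<t<\oD(\mu)$, and list the compact subintervals of $I$ with rational endpoints
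as $J_1,J_2,\dots$. Each $\{J_p\}$ is a horseshoe of some time. Apply Lemma
\ref{horse}(b) to a measure $\nu$ near $\mu$ with $D(\nu)>t$, and put
$\cK_p=\cK*\{J_p\}$. If the time of $\cK$ is large enough, we obtain in this way
a horseshoe $\cK_p$ that is $1/p$-close to $\mu$ and satisfies
\[
\#\cK_p\ge\max\{2,M(\cK_p)^t\}.
\]

Let $\mathcal G_1,\mathcal G_2,\dots$ consist of $q_1$ copies of $\cK_1$, then
$q_2$ copies of $\cK_2$, and so on. Write $m_j$ for the time of $\mathcal G_j$,
and $M_j=M(\mathcal G_j)\ge\#\mathcal G_j\ge2$. If $q_p$ grows fast enough, then
\begin{equation}\label{slow}
m_{j+1}=o(m_1+\dots+m_j),\qquad \log M_{j+1}=o\big(\log(M_1\cdots M_j)\big).
\end{equation}
Put $\mathcal Q_1=\mathcal G_1$, $\mathcal Q_{j+1}=\mathcal Q_j*\mathcal G_{j+1}$
and $\varGamma=\bigcap_j\bigcup_{Q\in\mathcal Q_j}Q$. The orbit of a point
$x\in\varGamma$ visits every $J_p$, so it is dense. It splits into consecutive
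blocks of lengths $m_j$ whose empirical measures tend to $\mu$. Hence
$x\in B(\mu)$ by \eqref{slow}.

Each member of $\mathcal Q_j$ contains exactly $\#\mathcal G_{j+1}$ members of
$\mathcal Q_{j+1}$. So there is a probability measure on $\varGamma$ that, for
every $j$, gives equal mass to the members of $\mathcal Q_j$. Let
$r_j=(M_1\cdots M_j)^{-1}$. These members have length at least $r_j$ and mass at
most $r_j^t$. An interval of length $\rho\in(r_{j+1},r_j]$ meets at most two of
them. By \eqref{slow}, its mass is at most $2r_j^t=\rho^{t-o(1)}$ as $\rho\to0$.
The mass distribution principle gives $\dim_H\varGamma\ge t$. \qed

\section{Proof of Proposition \ref{conical}}

The first assertion is a variant of the known bound for conical, or radial, limit
sets; compare \cite{Mc}. Fix $C\ge1$ and an integer $i\ge0$. Among the $C$-good
intervals with length in $(e^{-i-1},e^{-i}]$, if there are any, take a maximal
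disjoint family $W_1,\dots,W_N$. Let $m_*$ be the largest of their times.

The $N^j$ products $\{W_{a_1}\}*\dots*\{W_{a_j}\}$ give pairwise disjoint
intervals. At least $N^j/(jm_*)$ of them have the same time, and these form a
horseshoe with $M\le(Ce^{i+1})^j$. Apply Lemma \ref{horse}(a) with $\gamma=1$ and
let $j\to\infty$. This gives $N\le(Ce^{i+1})^{D(f)}$. By maximality, $N$ intervals
of length $3e^{-i}$ cover all $C$-good intervals with length in
$(e^{-i-1},e^{-i}]$. For $t>D(f)$, the $t$-th powers of the lengths of these
covering intervals are summable over $i$. Taking the union over integers $C$, we
conclude that $\dim_HE_f\le D(f)$.

\medskip
For the second assertion we use first entries to nice intervals, as in \cite{M}.
Write $I(z,\rho)=[z-\rho,z+\rho]\cap I$. The distortion of a map $g$ on an
interval is the supremum of $|g'(y)/g'(z)|$ there. We need three standard facts
about a $C^\infty$ map with non-flat critical points.
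\begin{enumerate}[({D}1)]
\item All periodic orbits of large period are hyperbolic repelling
\cite[Theorem IV.B]{MS}.
\item There is $K\ge4$ with the following property \cite[Theorem IV.3.1]{MS}.
Suppose that $f^j$ is a diffeomorphism on an interval $T$, that
$T,\dots,f^{j-1}T$ are disjoint, and that $f^jT\supset[w-\rho,w+\rho]$. Then $f^j$
has distortion at most $K$ on $T\cap f^{-j}[w-\rho/2,w+\rho/2]$.
\item If $(f^k)'(z)\ne0$ and
\[
4\rho\,\|f''\|_I\sum_{j<k}\frac{|(f^j)'(z)|}{|f'(f^j(z))|}\le1,
\]
then $1/2\le(f^k)'(y)/(f^k)'(z)\le2$ for all $y\in I(z,\rho)$.
\end{enumerate}
Fact (D3) follows by induction. Indeed, the bounds
$|f^j(y)-f^j(z)|\le2\rho|(f^j)'(z)|$ for $j<k$ give
$\sum_{j<k}|f'(f^j(y))/f'(f^j(z))-1|\le1/2$.

Fix $x\in X_f$ and a measure $\nu\in\cH_f$ carried by $\omega(x)$. For each
$k\ge1$ we construct a good interval around $x$. The constants below may depend
on $x$, but not on $k$.

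\smallskip
\emph{Step 1: small intervals meeting $\omega(x)$.}
Apply the ergodic theorem to the natural extension of $\nu$. It gives points
$y_0,y_1,\ldots\in\omega(x)$ with $f(y_{k+1})=y_k$ and
$\frac1k\log|(f^k)'(y_k)|\to\lambda_\nu$. Then $\frac1k\log|f'(y_k)|\to0$, and so
\[
\sum_{k\ge1}\frac1{|(f^k)'(y_k)|\,|f'(y_k)|}<\infty .
\]
Hence there is $\delta>0$ such that (D3) applies, for every $k$, with $z=y_k$ and
$\rho=2\delta/|(f^k)'(y_k)|$.

A mixing map has periodic orbits of arbitrarily large period. By (D1) we can
choose a hyperbolic repelling one, $O$, that is disjoint from the forward orbits
of $y_0$ and of the critical points. Let $P=f^{-j}O$, with $j$ so large that all
components of $I\setminus P$ are shorter than $\delta$. The set $P$ is finite,
satisfies $fP\subset P$, and contains neither $y_0$ nor a critical point. Let $V$
be the component of $I\setminus P$ containing $y_0$, and $V_k$ the component of
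$f^{-k}V$ containing $y_k$. Since $|V|<\delta$, (D3) shows that
$V_k\subset I(y_k,2\delta/|(f^k)'(y_k)|)$, and that $f^k$ has distortion at most
$4$ on $V_k$.

\smallskip
\emph{Step 2: the first entry.}
The set $V_k$ is open in $I$ and meets $\omega(x)$. Let $n\ge0$ be minimal with
$f^n(x)\in V_k$. For $0\le i\le n$, let $T_i$ be the component of
$I\setminus f^{-(k+n-i)}P$ containing $f^i(x)$. Then $T_n=V_k$, and $T_i$ is a
component of $f^{-1}T_{i+1}$. These intervals are disjoint. Indeed, if $i<i'$ and
$T_i$ meets $T_{i'}$, then $T_i\subset T_{i'}$ because $fP\subset P$. This gives
$f^{n-i'+i}(x)\in V_k$, contrary to the choice of $n$.

Let $b$ be the number of critical points. At most $b+2$ of the $T_i$ contain a
critical point or an endpoint of $I$. Every other $T_i$ with $i<n$ is an open
interval that $f$ maps diffeomorphically onto $T_{i+1}$. So $f^{n+k}:T_0\to V$ is
a composition of at most $2b+6$ maps $g:T\to T'$ of three kinds: a single iterate
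of $f$, a diffeomorphism between open intervals to which (D2) applies, or the map
$f^k:V_k\to V$.

We claim that there is $a>0$ with the following property for each such $g$. If
$z\in T$ and $I(g(z),\rho')\subset T'$, then there is $\rho\in(0,1]$ with
$I(z,\rho)\subset T$ and
\begin{equation}\label{piece}
\rho\,\|g'\|_{I(z,\rho)}\le\rho',\qquad
\frac{|gU|}{\rho'}\ge a\Big(\frac{|U|}{\rho}\Big)^{\kappa}
\quad\text{for all intervals }U\subset I(z,\rho).
\end{equation}
For $g=f$, choose $\rho$ so that equality holds in the first relation, and use
\eqref{nonflat}. For the other two kinds, $g$ has distortion at most $K$ on
$T\cap g^{-1}I(g(z),\rho'/2)$, and we take $\rho=\rho'/(2K|g'(z)|)$. In every case
$I(z,\rho)\subset T$, because $T$ is a component of $g^{-1}T'$.

Put $w=f^{n+k}(x)$ and $\rho'=\frac12\operatorname{dist}(w,P)$, and apply
\eqref{piece} successively, going back from $w$ to $x$. We obtain a compact
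interval $W\ni x$ and a constant $a'>0$ with
\begin{equation}\label{pulled}
f^{n+k}W\subset I(w,\rho'),\quad |f^{n+k}W|\ge a'\rho',\quad
|W|\,\|(f^{n+k})'\|_W\le2\rho'.
\end{equation}

\smallskip
\emph{Step 3: reaching the large scale.}
Let $p\in P$ be a point nearest to $w$, so that $I(w,\rho')\subset I(p,3\rho')$.
The orbit of $p$ avoids the critical points and lands on $O$. Hence the sum in
(D3), taken for $z=p$ over $j<i$, is at most a constant times $|(f^i)'(p)|$. Fix a
small constant $\delta'>0$, and let $i\ge0$ be minimal with
$\rho'|(f^i)'(p)|\ge\delta'$. Either $i=0$ or $\rho'|(f^i)'(p)|\le e^L\delta'$. In
both cases (D3) applies to $f^i$ on $I(p,3\rho')$.

By \eqref{pulled}, we have $|f^{n+k+i}W|\ge a'\delta'/2$, and
$|W|\,\|(f^{n+k+i})'\|_W$ is bounded by a constant. A bounded number of further
iterates maps this image onto $I$. So $W$ is $C$-good with $C$ independent of $k$.
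Finally $f^{n+k}W\ne I$, so mixing forces $|W|\to0$ as $k\to\infty$. Thus
$x\in E_f$. \qed

\section{Proof of Proposition \ref{fib}}

Let $s_0=1$, $s_1=2$ and $s_{k+1}=s_k+s_{k-1}$, and put $d_k=f^{s_k}(0)$. Let $z_k$
be the smallest positive zero of $f^{s_k}$. We quote the following from
\cite[Sections 2 and 3]{BKNS}. There are points $u_k$, with $u_0=-u_1$ the positive
fixed point, that have the properties below. We set $u_{-1}=u_0$ and $d_{-1}=d_0$.
\begin{enumerate}[({F}1)]
\item For $k\ge1$ we have $|u_k|<z_{k-1}<|d_k|$, and these three sequences
decrease to $0$. The points $u_k,d_k$ lie on one side of $0$, and
$u_{k-2},d_{k-2}$ lie on the other.
\item For $k\ge1$, the map $f^{s_k}$ sends $(0,z_{k-1})$ diffeomorphically onto
the open interval $T_k$ between $d_k$ and $d_{k-2}$. It sends $(|u_{k+1}|,|u_k|)$
onto the open interval $J_k$ between $u_k$ and $u_{k-2}$.
\item There is $C_0$, independent of $\ell$, such that for all large $\ell$ and
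all $k\ge k_0(\ell)$ both of the ratios
\[
\frac{|d_k-u_k|}{|u_k|}\qquad\text{and}\qquad\frac{|u_k|-|u_{k+1}|}{|u_k|}
\]
lie between $1/(C_0\ell)$ and $C_0/\ell$.
\end{enumerate}
The real bounds (F3) are also collected in this form in \cite[Theorem 3.1]{NS}.
Nothing else from that preprint is used.

For $k\ge1$ we say that the two intervals $\pm(|u_{k+1}|,|u_k|)$ and their points
have \emph{level} $k$. On them we put $F=f^{s_k}$. A \emph{cylinder of length $n$}
is a nonempty set $Z$ obtained by prescribing which of these intervals contain
$x,F(x),\dots,F^{n-1}(x)$. Let $k(Z)$ be the last of the $n$ levels. By (F2), $F$
lowers the level by at most $2$, and $F^n$ maps $Z$ onto $J_{k(Z)}$.

If an interval of level $j$ lies in $J_k$, then by (F1) the interval
$\pm(0,z_{j-1})$ containing it lies in $T_k$. By induction, the inverse of
$F^n|_Z$ extends to a diffeomorphic inverse branch of an iterate of $f$ on $T_k$,
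where $k=k(Z)$. Let $\rho$ be the absolute value of its derivative. Since $f$ has
negative Schwarzian derivative, $\rho^{-1/2}$ is concave on $T_k$. So if $e$ is an
endpoint of $T_k$ and $y$ lies between $e$ and $y'\in T_k$, then
\begin{equation}\label{concave}
\rho(y')\ge\rho(y)\Big(\frac{|y-e|}{|y'-e|}\Big)^2 .
\end{equation}
By (F1), (F3) and \eqref{concave}, the distortion of $F^n$ on $Z$ is bounded by a
constant depending only on $\ell$.

\smallskip
\emph{The drift.} This estimate follows the idea of \cite{BKNS}. Put $k_1=k_0+2$,
and suppose that $k=k(Z)\ge k_1$. For $j\ge-2$, let $p_j$ be the proportion of $Z$
on which $F^n$ has level $k+j$. By bounded distortion and (F3), we have
$p_1\ge c_1$ for some $c_1=c_1(\ell)>0$.

By (F3), the intervals of level $k+j$ with $-2\le j\le\ell$ have length comparable
to $|u_k|/\ell$. On the side of $d_{k-2}$, their points are at distance comparable
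to $(j+3)|u_k|/\ell$ from $d_{k-2}$. The constants in both comparisons are
independent of $\ell$. The levels $k-2$ and $k-1$ occur in $J_k$ only on that
side. Hence \eqref{concave} gives
\[
p_j\ge c_2\,j^{-2}(p_{-2}+p_{-1})\qquad(1\le j\le\ell),
\]
with $c_2>0$ independent of $\ell$. From now on $\ell$ is fixed and so large that
$c_2\sum_{j=2}^\ell1/j\ge2$. Then $\sum_jp_j\min\{j,\ell\}\ge p_1\ge c_1$. We use
$e^{-u}\le1-u+u^2$ for $|u|\le1$ and fix a small $\sigma>0$, to get
\begin{equation}\label{drift}
\sum_jp_je^{-\sigma j}\le\sum_jp_je^{-\sigma\min\{j,\ell\}}
\le1-\sigma c_1+\sigma^2\ell^2<1 .
\end{equation}

Put $V(Z)=\exp(-\sigma\max\{k(Z),k_1\})$. We claim that there is $\theta<1$ such
that
\[
\sum_{Z'\subset Z}|Z'|\,V(Z')\le\theta\,|Z|\,V(Z)
\]
for every cylinder $Z$, where $Z'$ runs over the cylinders of the next length.
For $k(Z)\ge k_1$ this follows from \eqref{drift}. For $k(Z)<k_1$, the value $V(Z)$
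is the maximum of $V$, and by bounded distortion the cylinders with $k(Z')>k_1$
fill a definite proportion of $Z$. This proves the claim.

\smallskip
\emph{The dimension.} Fix an integer $K$, and let $\mathcal Z_n$ be the family of
cylinders of length $n$ with $k(Z)\le K$. By the claim,
$\sum_{Z\in\mathcal Z_n}|Z|\le C_K\theta^n$ for some constant $C_K$. If
$l_0,\dots,l_{n-1}$ are the levels of $Z\in\mathcal Z_n$, then $l_i+2i$ is a
nondecreasing sequence in $\{1,\dots,K+2n\}$. There are at most $2^{K+3n}$ such
sequences and $2^n$ choices of sides, so $\#\mathcal Z_n\le2^K16^n$. H\"older's
inequality gives, for $0<t<1$,
\[
\sum_{Z\in\mathcal Z_n}|Z|^t\le C_K^t\,2^K\big(\theta^t16^{1-t}\big)^n .
\]
Choose $t<1$ with $\theta^t16^{1-t}<1$. This choice does not depend on $K$.

Let $R$ be the set of points whose $F$-orbit is defined for all time and whose
levels do not tend to infinity. For some $K$, such a point lies in a member of
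$\mathcal Z_n$ for infinitely many $n$. Hence $\dim_HR\le t$. On these cylinders
$F^n$ has bounded distortion and an image of definite size, so their closures are
$C$-good with $C$ depending only on $K$ and $\ell$. Their lengths tend to $0$.
Thus $R\subset E_f$, and $\dim_HR\le D(f)$ by Proposition \ref{conical}.

If $y$ has level $k$, then $f^{s_k}$ maps the open interval between $0$ and $y$
into $T_k$. Since $|T_k|\to0$, mixing implies that all earlier images of this
interval are uniformly short when $k$ is large. So an orbit whose levels tend to
infinity approaches the closure of the critical orbit. By unique ergodicity it
lies in $B(\mu_*)$.

Every point of $I$ outside a countable set has an iterate in $(-u_0,u_0)$ whose
$F$-orbit is defined for all time. So, up to a countable set,
$I\setminus B(\mu_*)$ is contained in $\bigcup_{j\ge0}f^{-j}R$. Taking preimages
under a nonconstant polynomial does not increase Hausdorff dimension, and the
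proposition follows. \qed

\section{Proof of Proposition \ref{example}}

We build $f$ from its first return map to $Y=[-1/2,1/2]$. Put $N=800$ and
$a_n=N/(2(N+n-1))$ for $n\ge1$. Then $a_1=1/2$ and $a_n-a_{n+1}\le a_{2n}/400$. Let
$\eps>0$ be small. Put $\eps_1=1/9$, and for $n\ge2$ put
\[
\eps_n=\eps\,e^{-\sqrt n}\quad\text{if }r=\infty,\qquad
\eps_n=\eps\,3^{-n/(2r)}\quad\text{if }r<\infty .
\]
Take a $C^\infty$ function $\chi:Y\to[0,1]$ that equals $0$ near $-1/2$, equals $1$
near $1/2$, and has integral at most $1/N$. Take a $C^\infty$ function
$\zeta:\R\to[0,1]$ with support in $[-1,1]$ and integral $1$. Define
\[
\rho_n(y)=\eps_n\chi(y)+3\eps_{n+1}(1-\chi(y))+b_n\,\zeta(y/a_{2n})\qquad(y\in Y),
\]
where $b_n$ is determined by $\int_Y\rho_n=a_n-a_{n+1}$. For small $\eps$ we have
$0\le b_n\le1/400$ for all $n$. With $\tau_1=1/9$ and $\tau_n=3\eps_n$ for $n\ge2$,
it follows that
\begin{equation}\label{rho}
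\eps_{n+1}\le\rho_n(y)\le
\begin{cases}\tau_n&\text{if }|y|\ge a_{2n},\\
\tau_n+1/400&\text{if }|y|<a_{2n}.\end{cases}
\end{equation}
Let $\psi_n:Y\to[a_{n+1},a_n]$ be the increasing diffeomorphism with derivative
$\rho_n$. Set $f(0)=1$ and
\[
f(x)=\begin{cases}2-3|x|&\text{if }1/2\le|x|\le1,\\
1-3^{-n}\big(1+\psi_n^{-1}(|x|)\big)&\text{if }a_{n+1}\le|x|\le a_n.\end{cases}
\]

\smallskip
\emph{Smoothness.} Near each $a_n$, the two adjacent formulas give the same affine
function, with value $1-3^{1-n}/2$ at $a_n$ and slope $-3^{-n}/\eps_n$. So away from
$0$ the map $f$ is $C^\infty$ and has no critical point. The $j$-th derivative of
$\psi_n^{-1}$ is a fixed polynomial in $\rho_n,\dots,\rho_n^{(j-1)}$ divided by
$\rho_n^{2j-1}$, evaluated at $\psi_n^{-1}$. Hence on $[a_{n+1},a_n]$ the function
$|f^{(j)}|$ is at most a polynomial in $n$ times $3^{-n}\eps_{n+1}^{-(2j-1)}$. This
tends to $0$ as $n\to\infty$ for every finite $j$ with $1\le j\le r$. Thus $f$ is
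$C^r$.

\smallskip
\emph{Mixing.} Give the intervals $\pm(a_{n+1},a_n)$ the level $n$, and put
$F(x)=\psi_n^{-1}(|x|)$ on them. For $x$ of level $n$,
\begin{equation}\label{excursion}
f^{i+1}(x)=-1+3^{i-n}(1+F(x))\qquad(1\le i\le n),
\end{equation}
so $F(x)=f^{n+1}(x)$. Every branch of $F$ maps onto the interior of $Y$, and
$|F'|\ge2$ by \eqref{rho}. Define cylinders as in the previous section. Their
lengths shrink uniformly, so each subinterval of $Y$ contains one. All points
except $\pm1$ eventually enter $Y$, and $f^3Y=I$. Hence $f$ is mixing.

\smallskip
\emph{The dimension.} Let $\rho(n,m)$ be the supremum of $\rho_n$ over the points
of level $m$. The weights $V_m=m^{\log_2m}\ge1$ satisfy $\sum_{n\le m/2}V_n\le V_m$.
For small $\eps$ we have $2\sum_{n\ge2}\tau_n^{1/2}V_n\le1/10$. So by \eqref{rho},
\[
\sum_{n\ge1}2\rho(n,m)^{1/2}V_n\le\frac23+\frac1{10}+\frac{V_m}{10}
\le\frac9{10}V_m .
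\]
A cylinder with levels $n_0,\dots,n_j$ has Euclidean length at most
$\prod_{i<j}\rho(n_i,n_{i+1})$, and there are $2^{j+1}$ cylinders with these
levels. By induction on $j$, the sum of $|Z|^{1/2}$ over all such cylinders with
$n_j=m$ is at most $2(9/10)^jV_m$. Therefore the points whose levels do not tend
to infinity form a set of dimension at most $1/2$.

If the levels of $x$ tend to infinity, then $x\in B(\delta_{-1})$. Indeed, by
\eqref{excursion}, each return to $Y$ spends only a bounded number of steps outside
a given neighborhood of $-1$. The $F$-orbit is defined for all time outside a
countable subset of $Y$, and $f$ is piecewise affine outside $Y$. Hence
$\dim_H(I\setminus B(\delta_{-1}))\le1/2$.

\smallskip
\emph{The exponents.} Let $r$ be finite, and let $\nu$ be ergodic with $h_\nu>0$.
Then $\nu$ has no atoms and $\nu(Y)>0$. Take $x\in Y\cap B(\nu)$ whose Lyapunov
exponent is $\lambda_\nu$ and whose $F$-orbit is defined for all time. Let
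$n_0,n_1,\dots$ be its levels. Since $x\notin B(\delta_{-1})$, there are infinitely
many $i$ with $n_{i+1}<2n_i$. Cut the sequence of levels into blocks after each
such $i$.

Within a block the levels at least double at each step. So a block ending with
$n_i$ takes at most $4n_i$ iterates of $f$. By \eqref{rho}, its last step satisfies
$|F'|\ge1/\tau_{n_i}\ge3^{n_i/(2r)}$, and $|F'|\ge1$ at its other steps.
Multiplying over the blocks gives $\lambda_\nu\ge(\log3)/(8r)$. \qed

\end{document}
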